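\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{The least number of induced subgraph sizes of a graph with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(m)$ be the least number of distinct sizes of induced subgraphs that a graph with $m$ edges can have. Narayanan asked whether $S(m)=o(m)$. A positive answer implies his conjecture that $\N^{(2)}$ has $m$-colourings whose infinite complete subgraphs realise only $o(m)$ different numbers of colours. We prove that $S(m)\le m/(\log m)^{c\log\log m}$ for an absolute constant $c>0$ and every large $m$, and that for almost all $m$ this is best possible up to the value of $c$. The lower bound follows from an inverse theorem which determines the number of induced subgraph sizes of an arbitrary graph with $m$ edges to within a factor $(\log m)^{O(\log\log m)}$.
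\end{abstract}

\maketitle

\section{Introduction}

Suppose that the edges of the complete graph on $\N$ are coloured with finitely many colours. By Ramsey's theorem~\cite{Ramsey}, some infinite set spans just one colour, while $\N$ itself spans all of them. In 1994, Erickson~\cite{Erickson} began the study of the intermediate numbers of colours that occur.

For a surjective colouring $\Delta\colon\N^{(2)}\to[m]$, write $\mathcal F_\Delta$ for the set of all $k$ such that some infinite subset of $\N$ spans exactly $k$ colours. Erickson conjectured that no value other than $1$, $2$ and $m$ is forced to lie in $\mathcal F_\Delta$. By work of Stacey and Weidl~\cite{SW} and Ran{\dj}elovi\'c~\cite{Ran}, this holds for all but finitely many pairs $(k,m)$.

Narayanan~\cite{Nar} proposed counting the values instead, and defined $\psi(m)$ to be the minimum of $|\mathcal F_\Delta|$ over all such colourings. He proved that $\psi(m)\ge n$ whenever $m\ge\binom n2+1$, with equality for $m=\binom n2+1$. Gir\~ao~\cite{Girao} showed that $\psi(m)\ge(1+\alpha)\sqrt{2m}$, for an absolute constant $\alpha>0$, unless $m-1$ or $m-2$ has the form $\binom n2$. In the other direction, Narayanan asked whether the trivial bound $\psi(m)\le m$ can always be substantially improved. This is recorded as a conjecture in~\cite{Girao}.

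\begin{conjecture}[Narayanan]\label{conj}
We have $\psi(m)=o(m)$.
\end{conjecture}

The simplest colourings come from graphs. For a finite graph $G$, let
\[
\cS(G)=\{e(G[X]):X\subset V(G)\},
\]
and let $S(m)$ be the minimum of $|\cS(G)|$ over all graphs with $m$ edges. Place $G$ in $\N$, give its edges distinct colours, and give every other pair one further colour. Then $\mathcal F_\Delta=\cS(G)+1$, so $\psi(m+1)\le S(m)$. This led Narayanan to a stronger question.

\begin{problem}[Narayanan~\cite{Nar}]\label{prob}
Is $S(m)=o(m)$?
\end{problem}

For complete bipartite graphs, estimating $|\cS(G)|$ is the multiplication table problem of Erd\H os~\cite{Erdos55}, solved by Ford~\cite{Ford}. Narayanan used these graphs to save a factor of about $(\log\log m)^{0.086}$ for a set of $m$ of density one. They save nothing when $m$ is prime.

Strong lower bounds are known for special classes of graphs. Narayanan, Sahasrabudhe and Tomon~\cite{NST1} proved that $|\cS(G)|=\Omega(m/\log^{12}m)$ for bipartite graphs with $m$ edges. For Ramsey graphs on $n$ vertices they obtained $n^{2-o(1)}$ sizes~\cite{NST2}. Kwan and Sudakov~\cite{KS} improved this to $\Omega(n^2)$, and Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} then proved the Erd\H os--McKay conjecture. A clique, however, has only about $\sqrt{2m}$ sizes, and we know of no previous lower bound of larger order for $S(m)$.

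Our main theorem answers Problem~\ref{prob} and finds the correct saving.

\begin{theorem}\label{main}
There are absolute constants $C>c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every sufficiently large $m$,
\[
S(m)\le \frac{m}{(\log m)^{c\log\log m}}.
\]
\item[(ii)] For every sufficiently large $M$ and every $K\ge1$, at most $K(\log M)^{C\log\log M}$ integers $m\le M$ satisfy $S(m)\le K$.
\end{enumerate}
\end{theorem}

Part (i) proves Conjecture~\ref{conj}. The two parts together give
\[
S(m)=\frac{m}{(\log m)^{\Theta(\log\log m)}}\ \text{ for almost all }m,
\qquad
\max_{m\le M}S(m)=\frac{M}{(\log M)^{\Theta(\log\log M)}}.
\]
The saving exceeds every power of $\log m$, so by~\cite{NST1} bipartite graphs are never extremal for large $m$.

Part (ii) is deduced from an inverse theorem, Theorem~\ref{inverse}, which applies to every graph. It says that, up to a factor $(\log m)^{O(\log\log m)}$, a shortage of sizes is always explained by at most $2\log\log m$ classes of twins. Here two vertices are \emph{twins} if every other vertex is adjacent to both or to neither. The first step of the argument has a simple statement, which extends the theorem of~\cite{NST1} apart from the exponent.

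\begin{theorem}\label{clique}
There is an absolute constant $C$ such that every graph $G$ with $m\ge3$ edges either satisfies $|\cS(G)|\ge m/(\log m)^C$ or contains at least $\sqrt m/(\log m)^C$ pairwise adjacent twins.
\end{theorem}

\section{Notation, structure of the paper and an outline of the proof}

Throughout, $G$ is a finite graph with vertex set $V$. We write $e(X)$ for the number of edges inside $X$, and $d(u,X)$ for the number of neighbours of $u$ in $X$. A vertex $w\notin\{u,u'\}$ \emph{separates} $u$ and $u'$ if it is adjacent to exactly one of them, and the \emph{distance} between $u$ and $u'$ is the number of such $w$. Thus twins are vertices at distance zero. Being twins is an equivalence relation. Each \emph{twin class} is a clique or an independent set, and permuting it is an automorphism of $G$. In particular, we may speak of the distance between two classes.

Logarithms are natural, and all implied constants are absolute. Each proof in Section~\ref{sec:lower} has a parameter $B\ge2$, and $f\lesssim g$ means $f\le B^{O(1)}g$. We omit inessential roundings.

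Besides Hoeffding's inequality, we use the following standard facts.
\begin{itemize}
\item If two independent copies of a random variable agree with probability $p$, then it takes at least $1/p$ values.
\item (Tur\'an.) If two independent uniform vertices of a graph are equal or adjacent with probability $p$, then there is an independent set of size at least $1/p$.
\item (Erd\H os--Littlewood--Offord~\cite{Erdos45}; see~\cite[Theorem 2.3]{LP}.) A linear combination, with non-zero coefficients, of $n$ independent Bernoulli variables with means in $[1/4,3/4]$ takes any given value with probability $O(n^{-1/2})$.
\item The number $\tau(h)$ of positive divisors of $h$ satisfies $\sum_{h\le x}\tau(h)^2=O(x\log^3x)$. We set $\tau(0)=0$.
\end{itemize}

Section~\ref{sec:frame} sets up the framework, and Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{main}.

For the upper bound, one can write $m$ greedily as a sum of triangular numbers, much as Bambah and Chowla~\cite{BC} approximate integers by sums of two squares. This uses about $\log\log m$ cliques, but the product of their orders can be as large as about $m$. Suppose that a clique of order $z$ could instead contribute $\binom z2-rz/N$ edges, for any $0\le r<N$ of our choice. Then every step would gain a factor of order $N$. We build a graph which makes this possible for all the cliques at once, at a single cost of $\exp(O(\log^2N))$, and take $N$ to be a small power of $\log m$.

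For the lower bound, we regard $e(X)$ as a quadratic polynomial and remove large twin classes by completing squares. When no suitable class remains, we show that the leftover polynomial takes nearly as many values as its range allows. To do so, we move through the range in long steps and fill a window at many of these steps by exchanging vertices. This two-scale strategy comes from work on Ramsey graphs~\cite{NST2,KS}. The new difficulty is that nothing is assumed about the neighbourhoods except that few of them coincide.

\section{Framework and preliminary lemmas}\label{sec:frame}

A function $g$ on the subsets of $V$ is \emph{quadratic} if
\[
g(X)=b+\sum_{v\in X}b_v+\sum_{uv\in X^{(2)}}b_{uv}
\]
for some real coefficients. Put $\partial_vg(X)=g(X\cup\{v\})-g(X\setminus\{v\})$ and $\|\partial g(X)\|=\sum_v|\partial_vg(X)|$. To \emph{flip} $v$ is to replace $X$ by $X\triangle\{v\}$.

\begin{lemma}\label{grad}
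Let $g$ be quadratic, with $|g|\le R$. Then $\|\partial g(X)\|\le16R$ for every $X$. If the coefficients of $g$ are multiples of $1/D$, then $g$ depends on at most $32DR$ vertices.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices whose flip at $X$ increases $g$. Flip each of them independently with probability $\theta$, and let $p(\theta)$ be the expected value of $g$. As $p$ has degree at most two,
\[
\sum_{v\in A}|\partial_vg(X)|=p'(0)=4p(1/2)-3p(0)-p(1)\le8R.
\]
The same holds for the flips that decrease $g$. Finally, if $g$ depends on $v$, then $\partial_vg$ is a non-zero affine function, so $|\partial_vg(X)|\ge1/D$ for at least half of all sets $X$. Averaging over $X$ gives the second statement.
\end{proof}

Let $B\ge\max\{2,\log|V|\}$. A quadratic function $g$ is \emph{$B$-tame} if both of the following hold.
\begin{itemize}
\item Its coefficients have absolute value at most $B$ and are multiples of $1/D$ for some positive integer $D\le B$.
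\item The set $V$ can be partitioned into at most $B$ \emph{types}, each a union of twin classes, so that $e(X)-g(X)$ depends only on the number of vertices of each type in $X$.
\end{itemize}
Such a function is invariant under permutations of twins. Hence, in a twin class with at least two vertices, all pairs have the same coefficient $b_{uv}$. We call it the \emph{weight} of the class for $g$.

We now explain how to remove twin classes. Let $C_1,\dots,C_i$ be distinct twin classes with at least two vertices each. For $v\in V$, let $a_v\in\{0,1\}^i$ have $j$th entry $1$ if and only if $v$ is joined to $C_j\setminus\{v\}$, and put $y(X)=\sum_{v\in X}a_v$. Let $A$ be the symmetric $i\times i$ matrix whose $j$th column is $a_v$ for $v\in C_j$. Write $\alpha$ for its diagonal and $A_j$ for its leading $j\times j$ submatrix, with $\det A_0=1$.

The sequence $C_1,\dots,C_i$ is \emph{admissible} if every $A_j$ is invertible. In that case, define
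\[
\Phi_j(y)=\tfrac12\big(y-\tfrac\alpha2\big)^{\mathsf T}A_j^{-1}\big(y-\tfrac\alpha2\big),
\qquad g_j(X)=e(X)-\Phi_j(y(X)),
\]
and $g_0=e$. Vectors multiplying $A_j^{-1}$ are always truncated to their first $j$ entries.

\begin{lemma}\label{square}
Let $C_1,\dots,C_i$ be admissible, with $i\le k$, and suppose $B=(k+3)!\ge\log|V|$. The following hold for $1\le j\le i$.
\begin{enumerate}
\item The function $g_j$ is $B$-tame, and its coefficients are multiples of $1/(8\det A_j)$. The coefficient of a pair $uv$ is $e(\{u,v\})-a_u^{\mathsf T}A_j^{-1}a_v$.
\item The function $g_j$ does not depend on the vertices of $C_1\cup\dots\cup C_j$.
\item The weight of $C_j$ for $g_{j-1}$ is $c_j=\det A_j/\det A_{j-1}$, and
\[
g_{j-1}=g_j+\frac{\xi_j^2}{2c_j},
\]
where $\xi_j-y_j$ is an affine function of $y_1,\dots,y_{j-1}$ determined by $A$.
\item As an affine function of $X$, $\xi_j$ has coefficients that are multiples of $1/(2\det A_{j-1})$ and at most $B$ in absolute value. The coefficient $\mu_j(v)$ of $v$ depends only on $a_v$. It equals $c_j$ on $C_j$ and vanishes on $C_1\cup\dots\cup C_{j-1}$.
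\end{enumerate}
Moreover, appending a twin class of non-zero weight for $g_i$ gives an admissible sequence.
\end{lemma}

\begin{proof}
Expanding $\Phi_j$ gives the stated pair coefficients, the vertex coefficients $-\frac12a_v^{\mathsf T}A_j^{-1}(a_v-\alpha)$, and the constant term $-\frac18\alpha^{\mathsf T}A_j^{-1}\alpha$. We have $|\det A_j|\le j!$, and the entries of $A_j^{-1}$ are at most $(j-1)!$ in absolute value. This gives (1), with the types determined by $a_v$.

Adding to $X$ a vertex of $C_l$, where $l\le j$, increases $e$ by $y_l(X)$. It also adds the $l$th column of $A$ to $y$, which increases $\Phi_j$ by $y_l(X)$. This gives (2).

For $v\in C_j$, the weight of $C_j$ for $g_{j-1}$ is $\alpha_j-a_v^{\mathsf T}A_{j-1}^{-1}a_v$, which equals $\det A_j/\det A_{j-1}$ by the Schur complement formula. This also proves the last assertion. Completing the square gives $\Phi_j=\Phi_{j-1}+\xi_j^2/(2c_j)$ with
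\[
\xi_j=y_j-\tfrac{\alpha_j}2-a_v^{\mathsf T}A_{j-1}^{-1}\big(y-\tfrac\alpha2\big),
\]
and (3) and (4) follow.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We first record the two greedy steps that we need.

\begin{lemma}\label{greedy}
Let $H\ge100$ and $x\ge H^{100}$.
\begin{enumerate}
\item[(a)] Let $f(w)=\alpha w^2/2+\beta w$, where $1\le\alpha\le H$ and $|\beta|\le H$. There is an integer $w$ with $\sqrt{x/H}\le w\le2\sqrt x$ and $w/2\le|x-f(w)|\le4Hw$. The sign of $x-f(w)$ may be prescribed.
\item[(b)] Let $N\le H$ be a positive integer. There are integers $z$ and $r$ with $\sqrt x\le z\le2\sqrt x$ and $0\le r<N$ such that $x-\binom z2+rz/N$ lies between $z/(2N)$ and $3z/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $w_0$ be the largest integer with $f(w_0)\le x$, and take $w=w_0-1$ or $w=w_0+2$ according to the required sign. Then $w$ is close to $\sqrt{2x/\alpha}$, and the increments of $f$ near $w$ lie between $w/2$ and $2Hw$.

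For (b), list the numbers $\binom z2-rz/N$ with $z>N$ in increasing order. The gap preceding a term is $z/N$ or $z/N-1$. Take the second largest term not exceeding $x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(i)}]
Let $h=\lfloor\frac14\log\log m\rfloor$ and $s=\lfloor\varepsilon h\rfloor$, where $\varepsilon<1/6$ is a small positive constant. Put $t=3s$ and $N=2^s$.

Take $t$ \emph{ports}, named $a_j,b_j,b_j'$ for $j\in[s]$, and the following $t$ sets of ports, which we call \emph{links}:
\[
\{a_j,b_j\},\ \{a_j,b_j'\}\quad(j\le s),\qquad
\{b_j,b_j',a_{j+1}\}\quad(j<s),\qquad \{b_s,b_s'\}.
\]
Let $L$ be the matrix whose columns are the indicator vectors of the links, with $\{b_s,b_s'\}$ last. Define a vector $\omega$ on the ports by
\[
\omega(b_j)=\omega(b_j')=2^{j-1}/N,\qquad\omega(a_j)=-2^{j-1}/N.
\]
The entries of $\omega$ sum to $1$ on the last link and to $0$ on the others, so $\omega\cdot Lu=u_t$ for every vector $u$.

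Identify each port with its unit vector. Modulo $L\Z^t$, we have $b_j\equiv b_j'\equiv-a_j\equiv2^{j-1}b_1$ and $Nb_1\equiv0$. Thus every $Y\in\Z^t$ is congruent to $(N\omega\cdot Y)b_1$. It follows that $L$ is invertible and that
\begin{equation}\label{lattice}
Y\in\Z^t\ \text{ and }\ \omega\cdot Y\in\Z\quad\Longrightarrow\quad L^{-1}Y\in\Z^t.
\end{equation}
For $0\le r<N$, the binary expansion of $r$ gives a subset of $\{b_1,\dots,b_s\}$ whose indicator vector $v(r)$ satisfies $\omega\cdot v(r)=r/N$.

\medskip\noindent\textbf{The graph.}
Let $G$ consist of the following disjoint parts, with no edges other than those described.
\begin{itemize}
\item For each port $a$, a clique $P_a$ of order $p_a$.
\item For each $j\in[t]$, an independent set $I_j$ of order $u_j$, joined to every $P_a$ with $a$ in the $j$th link.
\item For each $i\in[h]$, a clique of order $z_i$, joined to every $P_a$ with $v(r_i)_a=1$.
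\item An independent set of order $z_0$, joined to $P_{b_1}$. We set $r_0=1$.
\item A single vertex joined to $I_t$.
\item A star with $\ell$ edges.
\end{itemize}
Outside the star, the size of an induced subgraph depends only on how many vertices it takes from each part. Hence
\begin{equation}\label{cost}
|\cS(G)|\le2(\ell+1)\prod_a(p_a+1)\prod_{j=1}^t(u_j+1)\prod_{i=0}^h(z_i+1).
\end{equation}
Put $Y=Lu+\sum_{i=0}^hz_iv(r_i)$ and $q_a=p_a+Y_a$. We have $\binom{p_a}2+p_aY_a=\binom{q_a}2-\binom{Y_a}2$ and $u_t=\omega\cdot Y-\sum_{i=0}^h r_iz_i/N$. Therefore
\begin{equation}\label{edges}
e(G)=\sum_a\binom{q_a}2-F(Y)+\sum_{i=1}^h\left(\binom{z_i}2-\frac{r_iz_i}N\right)-\frac{z_0}N+\ell,
\end{equation}
where $F(Y)=\sum_a\binom{Y_a}2-\omega\cdot Y$.

The Gram--Schmidt process gives $\gamma_1,\dots,\gamma_t\in\Z^t$ such that the vectors $L\gamma_j$ are orthogonal, $\gamma_j$ is supported on $[j]$, and its $j$th entry is positive. By Cramer's rule, the entries may be taken to be minors of $L^{\mathsf T}L$, up to sign. The rows and columns of $L$ have at most three non-zero entries, so these minors are $e^{O(s)}$ by Hadamard's inequality. We shall take $Y=\sum_jw_jL\gamma_j$ with integers $w_j$. By orthogonality,
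\[
F(Y)=\sum_{j=1}^t\big(\alpha_jw_j^2/2+\beta_jw_j\big),\qquad\text{where }\alpha_j=\|L\gamma_j\|_2^2\ge1.
\]
Choose $H=e^{O(s)}$ exceeding $100t$, $N$, all the $\alpha_j$ and $|\beta_j|$, and the absolute values of the entries of $L^{-1}$ and of the $\gamma_j$.

\medskip\noindent\textbf{The parameters.}
Starting from the remainder $m$, we choose the numbers $q_a$ in any order, then $w_1,\dots,w_t$, and then $(z_1,r_1),\dots,(z_h,r_h)$. Each time, we subtract the corresponding term of \eqref{edges} from the remainder. For the first $2t$ steps we apply Lemma~\ref{greedy}(a) to the absolute value of the remainder, and give the new remainder the sign of the next term. For the last $h$ steps we apply Lemma~\ref{greedy}(b).

A step turns a remainder $x$ into a remainder $x'$ with $|x'|\ge|x|^{1/3}$. There are at most $2h$ steps, and $m^{3^{-2h}}\ge\exp((\log m)^{0.45})\ge H^{100}$, so the lemma applies throughout. It also shows that each of the integers $q_a,w_j,z_i$ is at most $H^{-10}$ times the previous one. If $w$ is the integer chosen in a step, then $w|x'|\le16H|x|$ in the first $2t$ steps and $w|x'|\le12|x|/N$ in the others. So the final remainder $x_*$, which is positive, satisfies
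\begin{equation}\label{gain}
x_*\prod_aq_a\prod_{j=1}^tw_j\prod_{i=1}^hz_i\le(16H)^{2t}(12/N)^h\,m.
\end{equation}

Choose $0\le z_0<N$ so that $N$ divides $\sum_{i=0}^hr_iz_i$, and set
\[
u=\sum_{j=1}^tw_j\gamma_j-L^{-1}\sum_{i=0}^hz_iv(r_i),\qquad p_a=q_a-Y_a,\qquad\ell=x_*+z_0/N.
\]
The vector $u$ is integral by \eqref{lattice}. The number $\ell$ is an integer because $F(Y)$ is. The rapid decrease of the parameters gives $0\le u_j\le2Hw_j$ and $0\le p_a\le2q_a$. Thus $G$ exists, and it has exactly $m$ edges by \eqref{edges}. Finally, \eqref{cost} and \eqref{gain} give
\[
|\cS(G)|\le H^{O(s)}(24/N)^hm=m\exp\big(O(s^2+h)-sh\log2\big).
\]
For a small enough $\varepsilon$, this is $m\exp(-\Omega((\log\log m)^2))$, as required.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Theorem~\ref{main}(ii) follows from the next result.

\begin{theorem}\label{inverse}
Let $M$ be large, and let $G$ be a graph with at most $M$ edges and no isolated vertices. There are an admissible sequence $C_1,\dots,C_i$ with $i\le2\log\log M$, and numbers $N_1,\dots,N_i,R\ge1$, such that $|\xi_j(X)|\le N_j$ and $|g_i(X)|\le R$ for all $j$ and $X$, and
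\[
N_1\cdots N_iR\le|\cS(G)|\exp\big(O((\log\log M)^2)\big).
\]
\end{theorem}

The converse inequality is easy. By Lemma~\ref{square}(3), at most $\prod_j(2N_j+1)$ vectors $y\in\Z^i$ satisfy $|\xi_j|\le N_j$ for all $j$. Every size lies within $R$ of $\Phi_i(y)$ for one of these vectors. Hence
\begin{equation}\label{container}
\begin{gathered}
\cS(G)\text{ lies in a set of at most }3^{i+1}N_1\cdots N_iR\text{ integers}\\
\text{that depends only on }A,N_1,\dots,N_i,R.
\end{gathered}
\end{equation}
So Theorem~\ref{inverse} determines $|\cS(G)|$ up to the stated factor.

\begin{proof}[\textbf{Deducing Theorem~\ref{main}(ii) from Theorem~\ref{inverse}}]
We may assume that $K\le M$. Put $k=2\log\log M$. For each $m\le M$ with $S(m)\le K$, apply Theorem~\ref{inverse} to an extremal graph, and round $N_1,\dots,N_i,R$ up to powers of two. These numbers are at most $M^2$, so there are $e^{O(k^2)}$ possibilities for $(i,A,N_1,\dots,N_i,R)$. By \eqref{container}, each possibility accounts for at most $Ke^{O(k^2)}$ values of $m$.
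\end{proof}

We prepare for the proof of Theorem~\ref{inverse} with a lemma and a proposition.

\subsection{Filling a window}

The lemma shows that exchanges inside a set with few twins produce many sizes close to a given one. Given sets $U$ and $\Xi$, a \emph{rearrangement} of $\Xi$ is a set obtained by replacing $\Xi\cap U$ with a subset of $U$ of the same size.

\begin{lemma}\label{window}
Let $n$ be large, and let $U$ be a set of $n$ vertices with at most $n/40$ in any twin class. There are sets $Y\subset U\subset E$ with $|Y|=O(\log n)$ and $|E|\le2n$, and a random set $\Xi\subset E$, with the following property.

Suppose that $1\le H\le n^{1/4}$ and that $X\subset V\setminus E$ satisfies $|d(u,X)-d(u',X)|\le Hn$ for all $u,u'\in Y$. Then, with probability at least $1/10$, there is $W\ge n$ such that at least $W/(H(\log n)^{O(1)})$ integers within $W$ of $e(X\cup\Xi)$ have the form $e(X\cup\Xi')$ for a rearrangement $\Xi'$ of $\Xi$.
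\end{lemma}

\begin{proof}
Put $B=\log n$ and $T=\lfloor n^{2/3}\rfloor$. Call a twin class \emph{big} if it has at least $n^{0.9}$ vertices in $U$. When a set contains exactly one vertex of a pair, to \emph{switch} the pair is to exchange that vertex for the other. The resulting change in $e$ is a sum of terms $\pm1$, one for each separating vertex in the set.

\medskip\noindent\textbf{Case 1. There are five big classes at pairwise distances greater than $50T$.}

Reserve $3T$ vertices of $U$ from each of these classes. Every other vertex has one of $32$ patterns of adjacency to the five reserved sets. Call a pattern \emph{popular} if at least $T$ unreserved vertices have it. Any two of the classes are separated by more than $35T$ unreserved vertices, and hence by a popular pattern. So the classes give five distinct $0/1$ vectors indexed by the popular patterns.

An affine plane contains at most four $0/1$ vectors. We can therefore find four of the reserved sets, $K_0,\dots,K_3$, and sets $Z_1,Z_2,Z_3$ of $T$ unreserved vertices, each with a single pattern, such that the matrix
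\[
Q_{ab}=\mathbf 1[K_a\text{ is joined to }Z_b]-\mathbf 1[K_0\text{ is joined to }Z_b]\qquad(1\le a,b\le3)
\]
is invertible. Let $Y$ contain one vertex $u_a$ from each $K_a$, and let $E=U\cup Z_1\cup Z_2\cup Z_3$. Choose $x\in[T]^3$ uniformly, and let $\Xi$ consist of $K_0$ and the first $x_b$ vertices of each $Z_b$.

Given $X$, let $h_a=d(u_a,X)-d(u_0,X)$ and $h_*=\|h\|_\infty+T$. For $z\in[T]^3$, replace $z_1+z_2+z_3$ vertices of $K_0$ by $z_a$ vertices from each $K_a$. This changes $e(X\cup\Xi)$ by
\[
f(z)=\langle z,h+Qx\rangle+q(z),
\]
where $q$ does not depend on $x$, $q(0)=0$, and $|q(z)-q(z')|=O(T\|z-z'\|_\infty)$. In particular, $f(z)=O(Th_*)$.

Suppose that $z-z'=j\eta$, where $j\ge1$, $\eta$ is a primitive integer vector, and $s\le\|\eta\|_\infty<2s$ with $s$ a power of two. The equality $f(z)=f(z')$ is possible only if $\langle\eta,h\rangle=O(Ts)$. It prescribes the value of $\langle v,x\rangle$, where $v$ is the primitive vector in the direction of $Q^{\mathsf T}\eta$. Since $Q$ is invertible and has bounded entries, $\|v\|_\infty=\Theta(s)$. Say $|v_1|=\|v\|_\infty$. Then $(x_2,x_3)$ must lie in one of $|v_1|$ residue classes modulo $v_1$, and it determines $x_1$. As $|v_1|=O(T)$, the equality has probability $O(1/(Ts))$.

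For given $s$, there are $O(T/s)$ choices of $j$. There are $O(s^2(1+Ts/h_*))$ choices of $\eta$ with $\langle\eta,h\rangle=O(Ts)$: if $\|h\|_\infty\ge T$, one coordinate of $\eta$ is confined to an interval of length $O(Ts/h_*)$ once the others are chosen, and otherwise the bound is trivial. Hence, for each $z$, the expected number of $z'$ with $f(z')=f(z)$ is
\[
1+\sum_sO(1+Ts/h_*)=O(\log T+T^2/h_*)=O(T^2/h_*),
\]
where we used $h_*\le2n^{5/4}$. With probability at least $1/2$, the function $f$ therefore takes $\Omega(Th_*)$ values. We take $W$ to be a large constant multiple of $Th_*$.

\medskip\noindent\textbf{Case 2. Case 1 fails, and at least $n/2$ vertices of $U$ lie in big classes.}

Among these vertices, take a maximal collection of disjoint pairs of non-twins at distance at most $50T$. The uncovered vertices lie in at most four classes, so there are at least $n/5$ pairs. If a vertex of a big class separated one of these pairs, then so would at least $n^{0.9}-2$ vertices of that class, which is impossible. Thus all separating vertices lie outside the big classes. The same holds for any pair at distance at most $50T$.

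Let $K,K'$ be distinct big classes at the least distance, and let $Z$ be the set of vertices separating them. Choose $50T$ disjoint \emph{fine} pairs in $U$, each with its first vertex in $K$ and its second in $K'$. Discard the earlier pairs that meet these, and call the remaining ones \emph{coarse}. There are at least $n/6$ coarse pairs. By the minimality of $|Z|$, each is either separated by exactly the vertices of $Z$, or separated by some vertex outside $Z$. In the second case, choose such a vertex as its \emph{witness}.

Let $Y=\emptyset$, and let $E$ consist of $U$, $Z$ and the witnesses. Let $\Xi$ contain the first vertex of every pair, exactly one vertex of $Z$, and each witness independently with probability $1/2$.

No vertex of a pair separates another pair, so the effects of different switches add. All fine switches change $e$ by $1$, or all change it by $-1$. A coarse switch changes $e$ by at most $50T$, and the change is non-zero with probability at least $1/2$. With probability at least $1/3$, at least a quarter of the coarse changes are non-zero, and then at least $n/48$ of them have the same sign. Perform these one at a time, and use the fine switches to fill the gaps. We obtain every integer in an interval of length $n/48$ with endpoint $e(X\cup\Xi)$, so we may take $W=n$.

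\medskip\noindent\textbf{Case 3. The set $U_0$ of vertices of $U$ outside big classes has size at least $n/2$.}

Let $r_0=\lfloor n/\log^3n\rfloor$. Let $r$ be the largest integer in $[r_0]$ such that $U_0$ does not contain $n/8$ disjoint pairs of non-twins at distance less than $r$. Deleting a maximal collection of such pairs leaves a set $U_1$ of at least $n/4$ vertices, in which non-twins have distance at least $r$.

If $r<r_0$, then $U_0$ contains $n/8$ disjoint pairs of non-twins at distance at most $r$. Choose a separating vertex, or witness, for each. A witness lies in at most one pair, so by Tur\'an's theorem we can keep $n/50$ of the pairs in such a way that the set $Z'$ of their witnesses is disjoint from all of them. Call the kept pairs \emph{coarse}. If $r=r_0$, there are no coarse pairs and $Z'=\emptyset$.

The set $U_1\setminus Z'$ has at least $n/5$ vertices. It therefore contains a set $U_*$ of $N=\lfloor n^{0.1}/5\rfloor$ vertices at pairwise distances at least $r$. For $P,P'\subset U_*$, write $v_{PP'}(w)=d(w,P)-d(w,P')$. Put $r'=r/\log^2n$.

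\begin{claim}\label{far}
If $r\ge\log^4n$, there are a set $Y\subset U_*$ of size $t=O(\log n)$ and a family $\cY$ of at least $n^2$ subsets of $Y$, all of the same size, such that $v_{PP'}$ has at least $r'$ non-zero entries outside $Y$ for all distinct $P,P'\in\cY$.
\end{claim}

\begin{proof}
Let $d=\lfloor\frac12\log_2N\rfloor$ and $t=2dJ$, where $J$ is a large constant. Choose $u_1,\dots,u_t$ independently and uniformly from $U_*$. Let $v=\sum_l\eta_l\mathbf u_l$, where $\mathbf u_l\in\{0,1\}^V$ is the neighbourhood vector of $u_l$, and $\eta$ is the difference of two independent uniform vectors in $\{0,1\}^t$. Independently, let $\Omega\subset V$ contain each vertex with probability $p=10\log n/r$.

We first bound the probability that $v$ vanishes on $\Omega$. With probability at least $1-n^{-9}$, the $N$ neighbourhood vectors of $U_*$ have distinct restrictions to $\Omega$. Fix such an $\Omega$. A subspace of dimension less than $d$ contains at most $2^d\le\sqrt N$ of these restrictions. Split $[t]$ into $J$ blocks of length $2d$. If the restricted vectors of a block have rank less than $d$, then at least $d$ of them fall into the span of their predecessors. This has probability at most $4^dN^{-d/2}\le n^{-10}$.

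Suppose that every block contains $d$ linearly independent restricted vectors. We use a standard argument in the style of Hal\'asz~\cite{Halasz} (see also~\cite{FJZ}). The inner products of linearly independent integer vectors with a uniform $\theta\in[0,1]^\Omega$ are independent and uniform modulo one. So H\"older's inequality, applied across the blocks, gives
\[
\mathbb P_\eta(v|_\Omega=0)=\int\prod_{l=1}^t\cos^2\big(\pi\langle\theta,\mathbf u_l|_\Omega\rangle\big)\,d\theta
\le\Big(\int_0^1\cos^{2J}(\pi\theta)\,d\theta\Big)^d\le J^{-d/2}\le n^{-9}.
\]
Altogether, $\mathbb P(v|_\Omega=0)=O(n^{-9})$.

A fixed vector with fewer than $2r'$ non-zero entries vanishes on $\Omega$ with probability at least $1-2r'p\ge1/2$. Hence $v$ has fewer than $2r'$ non-zero entries with probability $O(n^{-9})$. The $u_l$ are distinct with probability $1-o(1)$, so we can fix distinct $u_l$ for which this bound still holds. Let $Y=\{u_1,\dots,u_t\}$. Tur\'an's theorem gives at least $n^3$ subsets of $Y$ such that every $v_{PP'}$ with $P\ne P'$ has at least $2r'$ non-zero entries. At least $n^2$ of them have the same size. Since $t\le r'$, the claim follows.
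\end{proof}

If $r<\log^4n$, we simply take $Y=\emptyset$ and $\cY=\{\emptyset\}$.

For $w\notin Y$, call the indicator vector of its neighbours in $Y$ its \emph{column}. Choose disjoint sets $Z_1,\dots,Z_{r_0}\subset V\setminus Y$ in turn, so that the columns of $Z_l$ form a basis for the span of the columns of all vertices outside $Y\cup Z_1\cup\dots\cup Z_{l-1}$. Put $Z=Z'\cup Z_1\cup\dots\cup Z_{r_0}$. Since $v_{PP'}(w)$ is a linear function of the column of $w$,
\begin{equation}\label{bases}
v_{PP'}\text{ either vanishes outside }Y\cup Z,\text{ or is non-zero somewhere on every }Z_l.
\end{equation}
In particular, $v_{PP'}$ has at least $r'$ non-zero entries in $Z$ for distinct $P,P'\in\cY$. The sets $Y,Z_1,\dots,Z_{r_0}$ have $o(n)$ vertices in total. Discard the coarse pairs that meet them. If $r<r_0$, at least $n/60$ pairs remain.

Let $E=U\cup Z$. We choose a random subset of $Z$ with randomly perturbed probabilities, following Jenssen, Keevash, Long and Yepremyan~\cite{JKLY} and Long and Ploscaru~\cite{LP}. Take independent uniform $\gamma_u\in[-1,1]$ for $u\in Y$. Then include each $w\in Z$ in a set $Z^*$ independently, with probability
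\[
\frac12+\frac1{4t}\sum_{u\in Y\text{ adjacent to }w}\gamma_u\in\Big[\frac14,\frac34\Big].
\]
If $Y=\emptyset$, this probability is taken to be $1/2$. Let $\Xi$ consist of $Z^*$, a fixed member of $\cY$, and the first vertex of each coarse pair.

Now let $X$ be given, and let $X'$ be $X$ together with the first vertices of the coarse pairs. Put $f(P)=e(X'\cup Z^*\cup P)$ for $P\in\cY$, and define a metric on $\cY$ by
\[
\delta(P,P')=|e(X'\cup P)-e(X'\cup P')|+\sum_{w\in Z}|v_{PP'}(w)|.
\]
Then $|f(P)-f(P')|\le\delta(P,P')$. For distinct $P,P'$, the hypothesis on $X$ and the equality $|P|=|P'|$ give $r'\le\delta(P,P')=O(Hn\log n)$.

\begin{claim}\label{collide}
For distinct $P,P'\in\cY$, we have $\mathbb P(f(P)=f(P'))\lesssim1/\delta(P,P')$.
\end{claim}

\begin{proof}
Let $v$ be the restriction of $v_{PP'}$ to $Z$, and let $\nu=\|v\|_2$. The event says that $\sum_{w\in Z^*}v(w)$ equals $b=e(X'\cup P')-e(X'\cup P)$. It is impossible unless $|b|\le\|v\|_1$, so we may assume that $\delta(P,P')\le2\|v\|_1\le2\nu^2$.

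The vector $v$ is a signed sum of at most $t$ of the restricted neighbourhood vectors $\mathbf u|_Z$ with $u\in Y$. So one of these satisfies $|\langle\mathbf u|_Z,v\rangle|\ge\nu^2/t$. The conditional mean of $\sum_{w\in Z^*}v(w)$ given $\gamma$ is thus an affine function of this $\gamma_u$, with slope at least $\nu^2/(4t^2)$ in absolute value. It lies within $\nu\log n$ of $b$ with probability $\lesssim1/\nu$.

When it does, the event has conditional probability $O(t/\nu)$ by the Erd\H os--Littlewood--Offord theorem, as $v$ has at least $\nu^2/t^2$ non-zero entries. When it does not, the event has conditional probability at most $n^{-2}$ by Hoeffding's inequality. The total is $\lesssim\nu^{-2}+n^{-2}\lesssim1/\delta(P,P')$.
\end{proof}

Suppose that $Y\neq\emptyset$. Among the subfamilies of $\cY$ with at least two members, choose one, $\cY'$, maximising the ratio of its size to its diameter. Let $\rho$ be its diameter and $\kappa=|\cY'|/\rho$. Comparison with $\cY$ itself shows that $\kappa\ge1$. By maximality, a ball of radius $s\ge1$ contains at most $2\kappa s$ members of $\cY'$. Summing over dyadic radii gives $\sum_{P'\in\cY'\setminus\{P\}}1/\delta(P,P')\lesssim\kappa$ for every $P\in\cY'$.

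By Claim~\ref{collide} and Markov's inequality, with probability at least $0.99$ there are $\lesssim\kappa|\cY'|$ ordered pairs from $\cY'$ on which $f$ agrees. In that case,
\begin{equation}\label{fine}
f\text{ takes }\gtrsim\rho\text{ values on }\cY',\text{ any two of which differ by at most }\rho.
\end{equation}
If $Y=\emptyset$, then \eqref{fine} holds trivially with $\cY'=\cY$ and $\rho=1$. In both cases $r\lesssim\rho$, and $\cY'$ does not depend on $Z^*$.

We take $W$ to be a large constant multiple of $Hn\log n$, so it suffices to find $\gtrsim n$ values within $W$ of $e(X\cup\Xi)$. If $\rho\ge r_0/\log^2n$, then \eqref{fine} provides them. Otherwise $r<r_0$, so the coarse pairs exist. Also $\rho<r_0$, so by \eqref{bases} the vectors $v_{PP'}$ with $P,P'\in\cY'$ vanish on the coarse pairs. Thus switching coarse pairs merely translates the set $f(\cY')$.

Fix $P_1\in\cY'$, and let $\phi(I)$ be the change in $f(P_1)$ caused by switching a set $I$ of coarse pairs. This is a quadratic function of $I$, and one switch changes it by at most $r$. Each pair has its witness in $Z$, so switching that pair alone gives a non-zero change with probability at least $1/4$. With probability at least $1/7$, this happens for at least an eighth of the pairs, that is, for at least $n/480$ of them. Lemma~\ref{grad} then gives a set $I$ with $|\phi(I)|\ge n/10^4$.

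Switch the pairs of $I$ one at a time until $|\phi|$ first reaches $n/10^4$. As the steps are at most $r\lesssim\rho$, we pass through $\gtrsim n/\rho$ values of $\phi$ that are pairwise more than $2\rho$ apart. The corresponding translates of $f(\cY')$ are disjoint. By \eqref{fine}, they contain $\gtrsim n$ values in total, all within $W$ of $e(X\cup\Xi)$. This happens with probability at least $1/7-1/100\ge1/10$, which completes the proof of Lemma~\ref{window}.
\end{proof}

\subsection{Many values or a large twin class}

\begin{proposition}\label{dich}
There is an absolute constant $C_0$ with the following property. If $g$ is $B$-tame and $R=\max|g|$, then either $g$ takes at least $R/B^{C_0}$ values, or some twin class of non-zero weight has at least $\sqrt R/B^{C_0}$ vertices.
\end{proposition}

Theorem~\ref{clique} is the case $g=e$, $B=\lceil\log2m\rceil$, after isolated vertices are deleted.

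\begin{proof}
We may assume that $R$ exceeds any fixed power of $B$. Note that $\log R=O(B)$, since $|V|\le e^B$.

\begin{claim}\label{chain}
There are $\lambda>0$, sets $X_0,\dots,X_a$, and distinct vertices $v_1,\dots,v_a$ of one type, such that $X_j=X_{j-1}\triangle\{v_j\}$ and the numbers $g(X_j)-g(X_{j-1})$ have the same sign and absolute value at least $\lambda$. Moreover, $a\lambda\gtrsim R$ and $\lambda\lesssim\sqrt R\lesssim a$.
\end{claim}

\begin{proof}
We first find a set $X_0$ at which the numbers $|\partial_vg(X_0)|$ not exceeding $17B\sqrt R$ have sum at least $R/20$. If $\|\partial g(\emptyset)\|\ge R/10$, take $X_0=\emptyset$. Otherwise, choose $X$ with $|g(X)|=R$. The identity
\[
2(g(X)-g(\emptyset))=\sum_{v\in X}\big(\partial_vg(\emptyset)+\partial_vg(X)\big)
\]
gives $\|\partial g(X)\|\ge R$. If the terms of size at most $\sqrt R$ contribute at least $R/2$ to this norm, take $X_0=X$.

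If they do not, there is a set $Q$ on which the numbers $\partial_vg(X)$ have the same sign, exceed $\sqrt R$ in absolute value, and contribute at least $R/4$. Lemma~\ref{grad} gives $|Q|\le16\sqrt R$, so $|\partial_wg(Q)|\le17B\sqrt R$ for all $w$. By the symmetry of the pair coefficients,
\[
\sum_{v\in Q}\big(\partial_vg(X)-\partial_vg(\emptyset)\big)=\sum_{w\in X}\big(\partial_wg(Q)-\partial_wg(\emptyset)\big).
\]
Hence $\|\partial g(Q)\|\ge R/4-R/5$, and we take $X_0=Q$.

Non-zero derivatives have absolute value at least $1/B$. By the pigeonhole principle, there are $\lambda\lesssim\sqrt R$ and a set $U_0$ of vertices of one type, with $|U_0|\lambda\gtrsim R$, whose flips at $X_0$ all change $g$ in the same direction by an amount in $[2\lambda,4\lambda)$. We suppose that they increase $g$, the other case being symmetric. Put $q=\lceil5+32R/(|U_0|\lambda)\rceil\lesssim1$ and $a=\lfloor|U_0|/(2q)\rfloor$.

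Starting at $X_0$, flip unused vertices of $U_0$ for as long as some such flip increases $g$ by at least $\lambda$. If we make $a$ flips, we are done. If not, put aside the flipped vertices, return to $X_0$, and try again with the others.

Suppose that $q$ attempts fail, using the disjoint sets $T_1,\dots,T_q$. At least $|U_0|/2$ vertices $u\in U_0$ were never used. Flipping any one set $T_l$ reduces the gain from flipping such a $u$ by more than $\lambda$. These reductions add, because $\partial_ug$ is affine. So at $X_0\triangle(T_1\cup\dots\cup T_q)$ we have $\|\partial g\|\ge(q-4)\lambda|U_0|/2>16R$, contradicting Lemma~\ref{grad}.
\end{proof}

The claim gives $a+1\gtrsim R/\lambda$ values of $g$. We may therefore assume that $\lambda$ too exceeds any fixed power of $B$.

\medskip\noindent\textbf{Case 1. Some twin class $K$ contains at least $a/100$ of the $v_j$.}

Since $|K|\gtrsim\sqrt R$, we are done unless $K$ has weight zero. In that case
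\[
g(X)=g(X\setminus K)+|X\cap K|\,h(X\setminus K),
\]
where $h=\partial_ug$ for any $u\in K$. We have $|h(\emptyset)|\le B$, one flip changes $h$ by at most $B$, and $|h|\ge\lambda$ somewhere. So $|h|$ takes at least $J=\lfloor\lambda/(4B)\rfloor$ values in $[\lambda/2,\lambda]$.

Let $D\le B$ be a common denominator for $g$. The values of $Dg$ then contain $J$ arithmetic progressions of length $|K|$, with distinct integer differences in $[D\lambda/2,D\lambda]$. Two progressions with differences $d$ and $d'$ share at most $1+2|K|\gcd(d,d')/(D\lambda)$ terms. As $\sum_{d,d'\le x}\gcd(d,d')=O(x^2\log x)$, the sum of these intersection sizes over all ordered pairs is $\lesssim J^2+|K|\lambda$. By the Cauchy--Schwarz inequality, the union of the progressions has size
\[
\gtrsim\frac{J^2|K|^2}{J^2+|K|\lambda}\gtrsim\min\{|K|^2,|K|\lambda\}\gtrsim R.
\]

\medskip\noindent\textbf{Case 2. Every twin class contains fewer than $a/100$ of the $v_j$.}

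By Lemma~\ref{grad}, at least $a/2$ vertices $v\in\{v_1,\dots,v_a\}$ satisfy
\begin{equation}\label{avg}
\sum_{j=1}^a|\partial_vg(X_j)|\le32R.
\end{equation}
Let $n=\lfloor\min\{a,\lambda/B\}/1000\rfloor$, so that $n\gtrsim\lambda$. List these vertices class by class and choose $n$ of them at equal spacing. This gives a set $U$ with at most $n/40$ vertices in any twin class. Let $Y$, $E$ and $\Xi$ be given by Lemma~\ref{window}, and put $X_j'=X_j\setminus E$.

Changing a set inside $E$ alters each derivative of $g$ by at most $2nB\le\lambda/2$. Also $X_j'=X_{j-1}'$ when $v_j\in E$. So, whatever the outcome of $\Xi$, the numbers $g(X_j'\cup\Xi)$ with $v_j\notin E$ are pairwise at least $\lambda/2$ apart. There are at least $a/2$ such indices $j$.

By \eqref{avg}, all but $a/4$ indices satisfy $\sum_{u\in Y}|\partial_ug(X_j)|\le128|Y|R/a\lesssim\lambda$. The vertices of $U$ have a single type, so for these indices and all $u,u'\in Y$,
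\[
|d(u,X_j')-d(u',X_j')|=|\partial_ug(X_j')-\partial_{u'}g(X_j')|\lesssim n.
\]
Thus, for at least $a/4$ indices with $v_j\notin E$, the set $X_j'$ satisfies the hypothesis of Lemma~\ref{window} with some $H\lesssim1$. We have $H\le n^{1/4}$ by our assumption on $\lambda$. Fix an outcome of $\Xi$ for which the conclusion holds for at least $a/40$ of these indices.

Rearrangements preserve the number of vertices of each type, so they change $g$ and $e$ by the same amount. Hence each of these $a/40$ points $g(X_j'\cup\Xi)$ is the centre of an interval of some radius $W_j\ge n$ containing $\gtrsim W_j$ values of $g$. By the Vitali covering lemma, we can select disjoint intervals among these whose threefold dilates cover all the centres. A dilate covers at most $1+12W_j/\lambda\lesssim W_j/\lambda$ centres. The selected radii therefore have sum $\gtrsim a\lambda$, and $g$ takes $\gtrsim a\lambda\gtrsim R$ values.
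\end{proof}

\subsection{Removing the twin classes}

\begin{proof}[\textbf{Proof of Theorem~\ref{inverse}}]
Put $k=\lceil2\log\log M\rceil$, $B=(k+3)!$ and $\Lambda=B^{2C_0+10}$. As $|V|\le2M$, Lemma~\ref{square} applies. Note that $B^{O(1)}=e^{O(k\log k)}$.

We build an admissible sequence one class at a time. Given $C_1,\dots,C_j$, let $R_j=\max\{1,\max|g_j|\}$. Stop if $j=k$, or if $g_j$ takes at least $R_j/\Lambda^{10}$ values. Otherwise $R_j>\Lambda^{10}$, and Proposition~\ref{dich} gives a class of non-zero weight for $g_j$ with at least $\sqrt{R_j}/B^{C_0}$ vertices. Let $C_{j+1}$ be a class $K$ maximising $|c|\,|K|^2$, where $c$ is the weight of $K$ for $g_j$.

Write $n_j=|C_j|$. Non-zero weights lie between $1/B$ and $B$ in absolute value, so
\begin{equation}\label{sizes}
R_{j-1}\le\Lambda n_j^2\qquad\text{and}\qquad n_j\ge\Lambda^4.
\end{equation}
If $X$ is disjoint from $C_j$, then $\partial_ug_{j-1}(X)=\xi_j(X)+c_j/2$ for all $u\in C_j$. Lemma~\ref{grad} bounds this in absolute value by $16R_{j-1}/n_j$. Adding vertices of $C_j$ changes $\xi_j$ by at most $Bn_j$. Hence, for all $X$,
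\begin{equation}\label{crude}
|\xi_j(X)|\lesssim n_j.
\end{equation}

Suppose that we stop at $j=\ell$. If $\ell<k$, let $\mathcal T$ be the set of values of $g_\ell$. If $\ell=k$, redefine $R_k=1$ and let $\mathcal T$ consist of a single value of $g_k$. In both cases, $|\mathcal T|\gtrsim R_\ell$ and $\mathcal T$ has diameter at most $2R_\ell$. Put $P_j=n_1\cdots n_jR_j$ for $0\le j\le\ell$, and choose $i$ to minimise $P_i$.

\begin{claim}\label{moment}
We have $|\cS(G)|\gtrsim P_i$.
\end{claim}

\begin{proof}
For each element of $\mathcal T$, fix a set disjoint from $C_1,\dots,C_\ell$ at which $g_\ell$ takes that value. This is possible by Lemma~\ref{square}(2). Choose one of these sets uniformly, and add $s_j$ vertices of each $C_j$, where the $s_j\in[n_j]$ are independent and uniform. Call the result $X$, let $X'$ be an independent copy, and put $p_j=\mathbb P(g_j(X)=g_j(X'))$. Then $p_\ell\lesssim1/R_\ell$ and $|\cS(G)|\ge1/p_0$.

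For $1\le j\le\ell$, define the integers
\[
w_j=(2\det A_{j-1})^2\big(\xi_j(X)^2-\xi_j(X')^2\big),\qquad
h_j=8\det A_j\det A_{j-1}\big(g_j(X')-g_j(X)\big).
\]
By Lemma~\ref{square}(3), we have $g_{j-1}(X)=g_{j-1}(X')$ if and only if $w_j=h_j$.

Condition on everything except $s_j$ and its copy $s_j'$. This fixes $h_j$, while $2\det A_{j-1}\,\xi_j(X)$ and $2\det A_{j-1}\,\xi_j(X')$ are independent and uniform on sets of $n_j$ integers. An equation $a^2-b^2=w$ with $w\ne0$ has at most $2\tau(w)$ integer solutions. So, conditionally,
\begin{equation}\label{divisor}
\mathbb P(w_j=0)\le2/n_j,\qquad\mathbb P(w_j=w)\le2\tau(w)/n_j^2\quad(w\ne0).
\end{equation}
It follows that
\begin{equation}\label{recur}
p_{j-1}\le\frac{2p_j}{n_j}+\frac{2\,\mathbb E\tau(h_j)}{n_j^2}.
\end{equation}

We next show that $\mathbb E\tau(h_j)\lesssim1$. If $j=\ell$, then $|h_j|\lesssim R_\ell$, and $h_j$ takes each value with probability $\lesssim1/R_\ell$. The bound follows from the mean value of $\tau$.

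If $j<\ell$, put $n=n_{j+1}$ and condition on everything except $s_{j+1}$ and $s_{j+1}'$. Then $h_j$ is an injective function $h(w)$ of $w=w_{j+1}$. By \eqref{sizes} and \eqref{crude}, all possible values satisfy $|w|,|h(w)|\lesssim n^2$. So \eqref{divisor} gives
\[
\mathbb E\tau(h_j)\le\frac2n\max_w\tau(h(w))+\frac2{n^2}\sum_w\tau(w)\tau(h(w))\lesssim1.
\]
Here we used $\tau(h)\le2\sqrt{|h|}$ for the first term. For the second, we used the Cauchy--Schwarz inequality and the mean square bound for $\tau$.

Iterating \eqref{recur} and using \eqref{sizes}, we obtain $p_0\lesssim\sum_{j=0}^\ell2^j/P_j\lesssim1/P_i$, since $2^{k+1}\le B$.
\end{proof}

For $1\le j\le i$, the inequality $P_i\le P_{j-1}$ and \eqref{sizes} give
\begin{equation}\label{decay}
n_{j+1}\cdots n_iR_i\le\Lambda n_j.
\end{equation}
The numbers $\sigma_j=\log(n_j\cdots n_i/\Lambda)$ therefore satisfy $\sigma_j\ge2\sigma_{j+1}$, $\sigma_i\ge1$ and $\sigma_1\le2\log n_1$. Thus $2^{i-1}\le2\log(2M)$, and so $i<k$. In particular, $R_i$ was not redefined, and $|g_i|\le R_i$.

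It remains to bound the $\xi_j$. Using \eqref{crude} for every $j$ would lose too much, so we improve it for all but the last two indices.

\begin{claim}\label{xi}
If $j\le i-2$, then $|\xi_j(X)|\le2^{i+1}|c_j|n_j$ for all $X$.
\end{claim}

\begin{proof}
By \eqref{sizes} and \eqref{decay}, each of $n_{j+1},\dots,n_i,R_i$ is at most $n_j/\Lambda^3$. By Lemma~\ref{grad}, $g_i$ depends on at most $32BR_i$ vertices. These vertices and the constant term contribute at most $32B^2R_i+B\le|c_j|n_j$ to $|\xi_j|$.

Group the other vertices $v$ according to $a_v\in\{0,1\}^i$. All their pair coefficients in $g_i$ vanish, so by Lemma~\ref{square}(1) each group consists of twins. It suffices to show that every group $K$ satisfies $|\mu_j|\,|K|\le|c_j|n_j$, where $\mu_l$ denotes the common value of $\mu_l(v)$ on $K$. This is clear if $\mu_j=0$ or $|K|=1$.

Otherwise, let $l\in[j,i]$ be the last index with $\mu_l\ne0$. Since
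\[
g_{l-1}=g_i+\sum_{l'=l}^i\frac{\xi_{l'}^2}{2c_{l'}},
\]
the twin class containing $K$ has weight $\mu_l^2/c_l$ for $g_{l-1}$. The choice of $C_l$ then gives $|\mu_l|\,|K|\le|c_l|n_l$. If $l=j$, this is what we want. If $l>j$, it gives $|K|\le B^2n_l$, and so $|\mu_j|\,|K|\le B^3n_j/\Lambda^3\le|c_j|n_j$.
\end{proof}

Take $R=R_i$. Let $N_j$ be the bound in Claim~\ref{xi} for $j\le i-2$, and the bound in \eqref{crude} for the remaining indices. The product of the $|c_j|$ over $j\le i-2$ telescopes, and is at most $k!\le B$. By Claim~\ref{moment},
\[
N_1\cdots N_iR\lesssim2^{k^2}P_i\lesssim2^{k^2}|\cS(G)|.
\]
This proves Theorem~\ref{inverse}, and with it Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}

We have not optimised the constants in Theorem~\ref{main}, and our arguments do not make them equal. A heuristic count suggests the truth. With $k=\log_2\log m$ classes, there are about $2^{k^2/2}$ matrices $A$, and about $2^{k^2/2}$ choices for the orders of magnitude of class sizes obeying \eqref{decay}. If these choices lead to essentially different edge counts, then the following should hold.

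\begin{conjecture}
For almost all $m$, we have $S(m)=m/(\log m)^{(1+o(1))\log_2\log m}$.
\end{conjecture}

Some exceptional set is necessary, since $S\big(\binom n2\big)\le n$.

Finally, our lower bound concerns graphs, or equivalently colourings in which every colour but one is used exactly once. It relies on $e(X)$ being quadratic, which fails for the number of colours once repetitions are allowed. Thus, although Theorem~\ref{main}(i) proves that $\psi(m)=o(m)$, we do not claim that it gives the true order of $\psi$.

\begin{thebibliography}{99}

\bibitem{BC} R.~P.~Bambah and S.~Chowla, \emph{On numbers which can be expressed as a sum of two squares}, Proc. Nat. Inst. Sci. India \textbf{13} (1947), 101--103.

\bibitem{Erdos45} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Erdos55} P.~Erd\H os, \emph{Some remarks on number theory}, Riveon Lematematika \textbf{9} (1955), 45--48.

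\bibitem{Erickson} M.~Erickson, \emph{A conjecture concerning Ramsey's theorem}, Discrete Math. \textbf{126} (1994), 395--398.

\bibitem{FJZ} A.~Ferber, V.~Jain and Y.~Zhao, \emph{On the number of Hadamard matrices via anti-concentration}, Combin. Probab. Comput. \textbf{31} (2022), 455--477.

\bibitem{Ford} K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. \textbf{168} (2008), 367--433.

\bibitem{Girao} A.~Gir\~ao, \emph{A large number of $m$-coloured complete infinite subgraphs}, arXiv:1806.03320.

\bibitem{Halasz} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{JKLY} M.~Jenssen, P.~Keevash, E.~Long and L.~Yepremyan, \emph{Distinct degrees in induced subgraphs}, arXiv:1910.01361.

\bibitem{KSSS} M.~Kwan, A.~Sah, L.~Sauermann and M.~Sawhney, \emph{Anticoncentration in Ramsey graphs and a proof of the Erd\H os--McKay conjecture}, arXiv:2208.02874.

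\bibitem{KS} M.~Kwan and B.~Sudakov, \emph{Ramsey graphs induce subgraphs of quadratically many sizes}, arXiv:1711.02937.

\bibitem{LP} E.~Long and L.~Ploscaru, \emph{Distinct degrees and homogeneous sets}, arXiv:2204.05932.

\bibitem{Nar} B.~Narayanan, \emph{Exactly $m$-coloured complete infinite subgraphs}, J. Combin. Theory Ser. B \textbf{106} (2014), 163--173.

\bibitem{NST1} B.~Narayanan, J.~Sahasrabudhe and I.~Tomon, \emph{The multiplication table problem for bipartite graphs}, arXiv:1410.4532.

\bibitem{NST2} B.~Narayanan, J.~Sahasrabudhe and I.~Tomon, \emph{Ramsey graphs induce subgraphs of many different sizes}, arXiv:1609.01705.

\bibitem{Ramsey} F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. \textbf{30} (1930), 264--286.

\bibitem{Ran} \v Z.~Ran{\dj}elovi\'c, \emph{Exactly colored complete subgraphs of infinite graphs}, arXiv:2512.04233.

\bibitem{SW} A.~Stacey and P.~Weidl, \emph{The existence of exactly $m$-coloured complete subgraphs}, J. Combin. Theory Ser. B \textbf{75} (1999), 1--18.

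\end{thebibliography}
\end{document}
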